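\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bg}{\boldsymbol{g}}
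\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bp}{\boldsymbol{\varphi}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\allowdisplaybreaks

\begin{document}

\title{\bf\normalsize LERAY'S PROBLEM FOR A VISCOUS COMPRESSIBLE GAS IN AN INFINITE NOZZLE WITH THE NAVIER-SLIP BOUNDARY CONDITION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leray's problem asks for steady viscous flows through a distorted pipe which become parallel at both ends. We treat its counterpart for the compressible Navier-Stokes equations with pressure $\rho^\gamma$, where $\gamma>1$ in the plane and $\gamma\geq 5/3$ in space. The gas slips along the wall, and friction acts only on a bounded part of it. For every reservoir pressure and every smaller receiver pressure, we construct a weak solution which has positive mass flux and tends to uniform flows at both ends. The data may be arbitrarily large, and choked flows with a sonic or supersonic exit are included. In the plane, every mass flux is attained. If the friction is uniform along an outlet, no bounded classical flow carries any mass.

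The proof has three ingredients. First, the dissipation controls the velocity up to one axial mode, and the conserved fluxes of mass and momentum control that mode. Second, the truncated nozzle is given end conditions which bound the dissipation independently of the density. Third, the monotonicity of the energy flux identifies the subsonic or supersonic state at each infinity.
\end{abstract}

\tableofcontents

\section{Introduction}

Steady motions of a viscous barotropic gas obey the compressible Navier-Stokes equations
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\dv(\rho\bu)=0,\\
&\dv(\rho\bu\otimes\bu)+\na p(\rho)=\dv\bS\bu,
\end{aligned}
\right.\quad\text{in}\quad\mD\subset\R^d,\quad d=2,3.
\end{equation}
Here $\rho\geq0$ is the density, $\bu$ is the velocity and $p(\rho)=\rho^\gamma$ is the pressure. The viscous stress is $\bS\bu=2\mu\bD\bu+\lambda(\dv\bu)\mathbb{I}$, where $\bD\bu$ is the symmetric part of $\na\bu$. We always assume
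\[
\mu>0,\qquad 2\mu+d\lambda>0,\qquad \gamma>1\ \text{ if }d=2,\qquad \gamma\geq5/3\ \text{ if }d=3 .
\]

Write $x=(x_h,z)\in\R^{d-1}\times\R$ and $\bu=(\bu_h,u_z)$, and let $\be$ be the unit vector of the $z$-axis. The nozzle $\mD$ is a connected open set with smooth boundary. It consists of a bounded part in $\{|z|\leq Z\}$ and two straight outlets
\[
\mD\cap\{z<-Z\}=\Sigma_-\times(-\infty,-Z),\qquad \mD\cap\{z>Z\}=\Sigma_+\times(Z,\infty).
\]
The sections $\Sigma_\pm\subset\R^{d-1}$ are bounded smooth domains of measure $a_\pm$. The bounded part may contain throats, bends and obstacles. On the wall, with outer unit normal $\bn$, we impose

\noindent{\bf The Navier-slip boundary condition:}
\begin{equation}\label{BC}
\bu\cdot\bn=0,\qquad(\bS\bu\,\bn)_{\tan}+\alpha\bu_{\tan}=0\quad\text{on}\quad\p\mD .
\end{equation}
The friction coefficient $\alpha=\alpha(x)\geq0$ is bounded and vanishes for $|z|>Z$. Proposition \ref{friction} below explains why it cannot be a positive constant. We make two further assumptions.
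\begin{itemize}
\item[(A1).] Either $\mD$ is not a straight cylinder, or $\int_{\p\mD}\alpha\,dS>0$.
\item[(A2).] If $d=3$, then either none of $\Sigma_\pm$ is a disc or an annulus, or $\mD$ and $\alpha$ are invariant under the reflection $x_1\mapsto-x_1$. In the latter case we work with even functions and with vector fields that commute with the reflection.
\end{itemize}
The first excludes the pipe without resistance. The second excludes a free rigid swirl, and it holds for every nozzle of revolution.

We use the truncated nozzles and the cells
\[
\mD_T=\mD\cap\{|z|<T\},\qquad\mC_t=\mD\cap\{t<z<t+1\}\quad(t\geq Z\ \text{ or }\ t\leq-Z-1).
\]
Our conventions are $(\bu\otimes\bj)_{ik}=u_ij_k$ and $(\na\bp)_{ik}=\p_k\varphi_i$. The dissipation of $\bu$ is
\[
\mI(\bu)=\int_\mD\bS\bu:\na\bu\,dx+\int_{\p\mD}\alpha|\bu|^2dS ,
\]
and $\bS\bu:\na\bu$ is bounded below by a positive multiple of $|\bD\bu|^2$. We fix the conjugate exponents
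\[
r=\max\{2/\gamma,\,6/5\},\qquad q=r/(r-1).
\]
Thus $1<r<2$, $\gamma r\geq2$ and $q>d$. If $d=3$, then $r=6/5$ and $q=6$.

\subsection{The nozzle problem}

\begin{definition}\label{weak}
A pair $(\rho,\bu)$ is a weak solution of \eqref{NS}--\eqref{BC} if $\rho\geq0$, $p(\rho)\in L^r_{\rm loc}(\overline\mD)$, $\bu\in H^1_{\rm loc}(\overline\mD)$, $\bu\cdot\bn=0$ on $\p\mD$, and
\[
\int_\mD\rho\bu\cdot\na\psi\,dx=0,\qquad
\int_\mD\big(\bS\bu-p(\rho)\mathbb I-\rho\bu\otimes\bu\big):\na\bp\,dx+\int_{\p\mD}\alpha\bu\cdot\bp\,dS=0
\]
for all $\psi,\bp\in W^{1,q}(\mD)$ with bounded support and $\bp\cdot\bn=0$ on $\p\mD$.
\end{definition}

Testing with functions of $z$ shows that the mass flux $m=\int_{\mC_t}\rho u_z\,dx$ does not depend on $t$. Likewise, the thrust $\int_{\mC_t}\big(\rho u_z^2+p-(\bS\bu)_{zz}\big)dx$ is constant in each outlet.

The role of the Poiseuille flows is taken by the uniform flows $(\rho,U\be)$ with constants $\rho,U>0$. The enthalpy, the sound speed, the Mach number and the Bernoulli constant of such a flow are
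\[
h(\rho)=\frac{\gamma}{\gamma-1}\rho^{\gamma-1},\qquad c(\rho)=\sqrt{p'(\rho)},\qquad M=\frac U{c(\rho)},\qquad h(\rho)+\frac{U^2}2 .
\]
If $M\geq1$, there is exactly one uniform flow with Mach number at most $1$ and the same values of $\rho U$ and $\rho U^2+p$. Its pressure $p^\flat$ is the pressure behind a stationary normal shock.

The gas comes from a reservoir, where it is at rest with pressure $p_0=p(\rho_0)>0$. It leaves to a receiver with pressure $p_1=p(\rho_1)\geq0$. We set $B=h(\rho_0)$.

\begin{definition}\label{nozzle}
A nozzle flow with pressures $(p_0,p_1)$ is a weak solution with $m>0$ for which there are uniform flows $(\rho_\pm,U_\pm\be)$, with Mach numbers $M_\pm$ and Bernoulli constants $B_\pm$, such that:
\begin{itemize}
\item[(i).] $\|\rho-\rho_\pm\|_{L^\gamma(\mC_t)}+\|\bu-U_\pm\be\|_{H^1(\mC_t)}\to0$ as $t\to\pm\infty$;
\item[(ii).] $\mI(\bu)\leq m(B_--B_+)$;
\item[(iii).] $B_-=B$ and $M_-\leq1$;
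\item[(iv).] either $M_+<1$ and $p(\rho_+)=p_1$, or $M_+\geq1$ and $p_+^\flat\geq p_1$.
\end{itemize}
\end{definition}

Conditions (iii) and (iv) are those of classical nozzle theory \cite[Chapter V]{CF}. A receiver imposes its pressure on a subsonic stream. It leaves a supersonic stream undisturbed unless it can push a shock upstream.

There are two natural questions. One may prescribe $(p_0,p_1)$, as Courant and Friedrichs do, or one may prescribe $m$, as in Leray's problem.

\subsection{Main results}

Our first theorem solves the problem with prescribed pressures for all data.

\begin{theorem}\label{Ext}
Let $p_0>0$. For every $p_1\in[0,p_0)$ there exists a nozzle flow with pressures $(p_0,p_1)$. Its mass flux satisfies
\begin{equation}\label{mbound}
C_0^{-1}(p_0-p_1)^2\leq m\leq C_0(p_0-p_1),
\end{equation}
where $C_0$ depends only on $\mD,\alpha,\mu,\lambda,\gamma$ and $p_0$.
\end{theorem}

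Both alternatives in Definition \ref{nozzle}(iv) occur in every nozzle.

\begin{theorem}\label{Reg}
Given $p_0>0$, there are $0<p'\leq p''<p_0$ such that every nozzle flow satisfying \eqref{mbound} has the following properties.
\begin{itemize}
\item[(i).] If $p_1>p''$, then $M_-<1$, $M_+<1$ and $p(\rho_+)=p_1$.
\item[(ii).] If $p_1<p'$, the flow is choked: $M_-\leq1\leq M_+$.
\item[(iii).] If $a_+\leq a_-$, then $M_-<1$ for every $p_1$.
\end{itemize}
\end{theorem}

The third theorem concerns the problem with prescribed flux. Every nozzle flow has $m=a_-\rho_-U_-\leq a_-\rho_0\sqrt{2B}$, so a large flux requires a large reservoir pressure.

\begin{theorem}\label{Flux}
There exists a nozzle flow with reservoir pressure $p_0$, mass flux $\bar m$ and $M_\pm<1$ in each of the following cases:
\begin{itemize}
\item[(i).] $d=2,3$, $p_0>0$ is arbitrary, and $\bar m>0$ is small enough;
\item[(ii).] $d=2$, $\bar m>0$ is arbitrary, and $p_0$ is large enough.
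\end{itemize}
\end{theorem}

Finally, the friction has to decay in the outlets.

\begin{proposition}\label{friction}
Suppose instead that $\alpha\geq\alpha_0>0$ on the wall of one outlet. Let $(\rho,\bu)\in C^1(\overline\mD)\times C^2(\overline\mD)$ solve \eqref{NS}--\eqref{BC}, with $\rho$, $\bu$ and $\na\bu$ bounded in that outlet. Then $m=0$.
\end{proposition}

\begin{remark}
We do not prove uniqueness, regularity, a rate in Definition \ref{nozzle}(i), or the strict inequality $M_+>1$ for choked flows. For $d=3$, the range $1<\gamma<5/3$ and the analogue of Theorem \ref{Flux}(ii) are left open.
\end{remark}

\subsection{Main difficulties, strategies and outline of the proof}

\subsubsection*{Difficulties}

Compressibility creates four obstacles.
\begin{itemize}
\item[(i).] The outlets are frictionless, so the dissipation does not see the mean axial velocity. The volume flux, which fixes this mean for an incompressible fluid, is not conserved.
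\item[(ii).] Subtracting a fixed flux carrier $\boldsymbol a$ produces the term $\int\rho\,\bv\cdot\na\boldsymbol a\cdot\bv\,dx$. Hopf's cut-off does not absorb it, because $\rho$ is not known to be bounded.
\item[(iii).] Oscillations of the density might enter from infinity.
\item[(iv).] Shock layers may escape to infinity. Conditions imposed at the ends of a truncated nozzle therefore need not survive in the limit.
\end{itemize}

\subsubsection*{Strategies}

The proof of Lemma \ref{Korn} uses two identities from the method of Li, Pan and Yang \cite{LPY} for incompressible flows with Navier slip. They compare the stress energy with the gradient energy, pay for the resulting curvature term with the wall friction, and use Payne's identity on the cross sections. This controls the velocity up to an axial profile, which a conserved flux then determines. Their constants are uniform along the pipe because the pipe is cut into pieces of finitely many shapes. We treat the four obstacles as follows.
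\begin{itemize}
\item[(i).] Lemma \ref{Korn} controls $\bu-U(t)\be$ on each cell, where $U(t)$ is the mean of $u_z$. Two conserved quantities, the mass flux and the thrust, then bound $U(t)$ and the pressure.
\item[(ii).] The inflow speed is an unknown, and the end conditions form a variational inequality. They let in at most the energy $mB$, and they keep $m$ bounded.
\item[(iii).] The oscillations inside $\mD_T$ are bounded by a flux through the two adjacent cells. This Saint-Venant type inequality forces them to vanish.
\item[(iv).] The mass flux and the thrust pass to the limit and leave at most two candidates for each far-field state. The energy flux is monotone along the nozzle and selects one of them.
\end{itemize}

\subsubsection*{Outline of the proof}

On $\mD_L$ we solve a regularized problem for the enthalpy and the velocity by the Galerkin method. The receiver density is an additional unknown, which lets us treat prescribed pressures and prescribed flux together. We then derive bounds on each cell, let $L\to\infty$ while removing the regularization, and identify the far fields. For large flux in the plane, we show that a fixed pressure drop drives an unbounded flux as $p_0\to\infty$. Otherwise a limiting Euler flow would violate Bernoulli's law on the wall.

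\subsection{Related works}

For incompressible fluids with the no-slip condition, Leray's problem was solved at small flux by Amick \cite{Amick} and by Ladyzhenskaya and Solonnikov \cite{LS}. See \cite[Chapter XIII]{Galdi} for the classical theory, and \cite{GGKRS,SWX26} for recent progress at large flux. The Navier-slip condition was treated in three dimensions at small flux in \cite{LPY}. Planar channels with perfect slip admit every flux \cite{Mucha,LPY2,SWX}, and Theorem \ref{Flux}(ii) is the compressible version of those results.

The large-data theory of \eqref{NS} is due to Lions \cite{Lions}; see also \cite{NS}. The closest earlier work that we know is by Novo, Novotn\'y and Pokorn\'y \cite{NNP}. Under the no-slip condition and for $\gamma>3$, they constructed flows with prescribed pressure drops when each outlet contains a cone. They also proved a non-existence theorem for outlets that open too slowly. An obstruction for pipes had been found in \cite{NPP}, and Proposition \ref{friction} is an elementary statement of the same kind. In bounded ducts, flows with inflow and outflow are known near uniform or Poiseuille flows \cite{KK,Piasecki,MP}. For large data they were obtained by Feireisl and Novotn\'y \cite{FN}, with a hard-sphere pressure law that keeps the density bounded. For inviscid gases, see \cite{XX,DXY} on subsonic flows in infinite nozzles and \cite{WX} on smooth transonic flows in special de Laval nozzles. We are not aware of an earlier existence theorem for \eqref{NS} with nonzero flux through a general nozzle with cylindrical outlets, nor of one for multidimensional viscous choked flows.

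Besides \cite{LPY}, we borrow the following ideas. The effective viscous flux and the use of $\rho\log\rho$ are due to Lions \cite{Lions}, and the truncations to Feireisl \cite{Feireisl}. Putting the artificial mass diffusion into the momentum flux is a device of Brenner's model; see \cite{FV}. Our end conditions are inspired by the boundary entropy inequalities of Dubois and LeFloch \cite{DL}. The last argument of the paper adapts Leray's reduction to the Euler equations; compare \cite{Amick2}.

Section \ref{SEC2} collects the preliminaries. Section \ref{SEC3} constructs the approximate solutions, and Section \ref{SEC4} proves Theorem \ref{Ext}. The remaining results are proved in Section \ref{SEC5}.

\section{Preliminary}\label{SEC2}

\subsection{Uniform flows}

For $k>0$, the uniform flow $(\rho,(k/\rho)\be)$ has thrust per unit area and Bernoulli constant
\[
f_k(\rho)=\frac{k^2}\rho+p(\rho),\qquad b_k(\rho)=\frac{k^2}{2\rho^2}+h(\rho).
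\]
Both functions tend to $\infty$ as $\rho\to0$ and as $\rho\to\infty$, and
\[
\rho\, b_k'(\rho)=f_k'(\rho)=c(\rho)^2-k^2/\rho^2 .
\]
So both decrease strictly up to the sonic density $\rho_*(k)=(k^2/\gamma)^{1/(\gamma+1)}$, and increase strictly after it. Given $\rho>0$, let $\rho^\sharp\leq\rho_*(k)\leq\rho^\flat$ be the solutions of $f_k(\cdot)=f_k(\rho)$. If they are distinct, an integration by parts gives
\begin{equation}\label{shock}
b_k(\rho^\sharp)-b_k(\rho^\flat)=\int_{\rho^\sharp}^{\rho^\flat}\frac{f_k(\rho)-f_k(y)}{y^2}\,dy>0 .
\end{equation}
Since $p=\rho c^2/\gamma$, we also have
\begin{equation}\label{super}
\rho U^2+p(\rho)\leq2\rho U^2\quad\text{if}\quad U\geq c(\rho).
\end{equation}

For $\sigma\geq0$ define
\[
F_\sigma(k)=\inf_{y>\sigma}f_k(y)=f_k\big(\max\{\sigma,\rho_*(k)\}\big),\qquad F_\sigma(0)=p(\sigma).
\]
This function is continuous in $(\sigma,k)\in[0,\infty)^2$. Evaluating $f_k$ at $\max\{\sigma,k\}$ gives
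\begin{equation}\label{Fbound}
F_\sigma(k)\leq p(\sigma)+k+k^\gamma .
\end{equation}
The monotonicity of $f_k$ yields two implications:
\begin{equation}\label{Fprop}
f_k(\rho)\geq F_\sigma(k)\ \Rightarrow\ \rho^\flat\geq\sigma;\qquad
f_k(\rho)=F_\sigma(k)\ \text{ and }\ \rho>\rho_*(k)\ \Rightarrow\ \rho=\sigma .
\end{equation}

\subsection{Useful lemmas}

For a vector field on a cell $\mC_t$, we write $U(t)$ for the mean of $u_z$ over $\mC_t$, and $\Gamma_t=\p\mC_t\cap\p\mD$. The first lemma adapts the Korn and Poincar\'e estimates of \cite{LPY}. The field need not be solenoidal.

\begin{lemma}\label{Korn}
Let $\bu$ be an $H^1$ field with $\bu\cdot\bn=0$ on the wall. With $C$ independent of $t$,
\begin{equation}\label{K1}
\|\bu\|_{H^1(\mC_t)}\leq C\big(\|\bD\bu\|_{L^2(\mC_t)}+\|\bu\|_{L^2(\Gamma_t)}\big).
\end{equation}
Under {\rm(A2)},
\begin{equation}\label{K2}
\|\bu-U(t)\be\|_{H^1(\mC_t)}\leq C\|\bD\bu\|_{L^2(\mC_t)} .
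\end{equation}
Under {\rm(A1)} and {\rm(A2)}, for $T\geq Z+1$,
\begin{equation}\label{K3}
\|\bu\|^2_{H^1(\mD_T)}\leq C_T\Big(\|\bD\bu\|^2_{L^2(\mD_T)}+\int_{\p\mD}\alpha|\bu|^2dS\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $d=3$. For almost every $z$, the field $\bff=\bu_h(\cdot,z)$ is tangent to the boundary of the section $\Sigma$. If $\kappa$ is the curvature of $\p\Sigma$, two integrations by parts give
\[
\int_\Sigma|\na_h\bff|^2+\int_\Sigma(\dv_h\bff)^2=2\int_\Sigma|\bD_h\bff|^2+\int_{\p\Sigma}\kappa|\bff|^2 .
\]
Integrating $\dv_h\big((x_h\cdot\bff)\bff\big)$ over $\Sigma$, which is Payne's identity, gives $\|\bff\|_{L^2}\leq C\|\na_h\bff\|_{L^2}$. Hence
\begin{equation}\label{section}
\|\bff\|_{H^1(\Sigma)}\leq C\big(\|\bD_h\bff\|_{L^2(\Sigma)}+\|\bff\|_{L^2(\p\Sigma)}\big).
\end{equation}

Under (A2) the last term can be dropped. Otherwise, by \eqref{section} and the compactness of the trace, there is a nonzero rigid field tangent to $\p\Sigma$. It is a rotation about some point, so $\Sigma$ is a disc or an annulus. Such a field does not commute with the reflection, and this contradicts (A2). If $d=2$, then $\bff$ vanishes on $\p\Sigma$, and \eqref{section} holds without the last term.

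Next, $\p_zu_z=(\bD\bu)_{zz}$ and $\p_iu_z=2(\bD\bu)_{iz}-\p_zu_i$ for $i<d$. Ne\v{c}as' inequality therefore gives
\[
\|u_z-U(t)\|_{L^2(\mC_t)}\leq C\|\na u_z\|_{H^{-1}(\mC_t)}\leq C\big(\|\bD\bu\|_{L^2(\mC_t)}+\|\bu_h\|_{L^2(\mC_t)}\big).
\]
We apply Korn's second inequality to $\bu-U(t)\be$ and use \eqref{section}. This proves \eqref{K2}. Without (A2), it proves \eqref{K2} with the additional term $C\|\bu\|_{L^2(\Gamma_t)}$. Then \eqref{K1} follows, because $|U(t)|$ is bounded by the traces of $\bu$ and $\bu-U(t)\be$. All cells have one of two shapes, so the constants do not depend on $t$.

If \eqref{K3} fails, Korn's second inequality and compactness produce a nonzero rigid field which is tangent to the wall and satisfies $\int\alpha|\bu|^2dS=0$. By \eqref{K2} it is a multiple of $\be$. Then $\be\cdot\bn\equiv0$ and $\int\alpha\,dS=0$, contrary to (A1).
\end{proof}

\begin{lemma}\label{general}
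Every nozzle flow satisfies $B_+<B$, $p_1<p_0$ and
\begin{equation}\label{Ibound}
0<\mI(\bu)\leq mB\,\frac{p_0-p_1}{p_0}.
\end{equation}
If $M_+\geq1$, then $p_1\leq2\sqrt{2B}\,m/a_+$.
\end{lemma}

\begin{proof}
Since $m>0$, \eqref{K3} gives $\mI(\bu)>0$, and so $B_+<B$. Let $k=m/a_+=\rho_+U_+$. In both cases of Definition \ref{nozzle}(iv) we have $\rho_+^\flat\geq\rho_1$. By \eqref{shock}, $B_+\geq b_k(\rho_+^\flat)>h(\rho_1)$. Hence $p_1<p_0$. Moreover $h(\rho_1)=B(p_1/p_0)^{1-1/\gamma}\geq Bp_1/p_0$, which proves \eqref{Ibound}. If $M_+\geq1$, then \eqref{super} gives $p_1\leq f_k(\rho_+^\flat)=f_k(\rho_+)\leq2kU_+\leq2k\sqrt{2B}$.
\end{proof}

Let $O$ be a bounded Lipschitz domain. Bogovskii's theorem \cite[Theorem III.3.1]{Galdi} and duality show that, for $\pi,\mathbb F\in L^r(O)$,
\begin{equation}\label{Bog}
\na\pi=\dv\mathbb F\quad\Longrightarrow\quad\|\pi-\pi_O\|_{L^r(O)}\leq C_O\|\mathbb F\|_{L^r(O)},
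\end{equation}
where $\pi_O$ is the mean of $\pi$. By the choice of $r$, the space $H^1(O)$ embeds in $L^{4r/(2-r)}$, $L^q$, $L^6$ and $L^{2\gamma/(\gamma-1)}$. Consequently, with norms taken on $O$,
\begin{equation}\label{prod}
\|\rho|\bu|^2\|_{L^r}\leq C\|\rho\|_{L^2}\|\bu\|_{H^1}^2,\quad
\|\bu\otimes\bg\|_{L^r}\leq C\|\bg\|_{L^2}\|\bu\|_{H^1},\quad
\|\rho\|_{L^2}\leq C\|\rho^\gamma\|_{L^r}^{1/\gamma}.
\end{equation}

The next lemma is the effective viscous flux identity of Lions, in the form we need. For $N\geq1$ put $T_N(y)=\min\{\max\{y,1/N\},N\}$. A bar denotes a weak limit along a subsequence.

\begin{lemma}\label{EVF}
On an open set, let $\rho_n\geq0$, let $p(\rho_n)$ be bounded in $L^r_{\rm loc}$, and let $\bu_n\rightharpoonup\bu$ in $H^1_{\rm loc}$. Suppose that
\[
\dv\bj_n=0,\qquad\dv(\bu_n\otimes\bj_n)+\na p(\rho_n)=\dv(\bS\bu_n+\mathbb G_n),
\]
where $\bj_n-\rho_n\bu_n\to0$ in $L^2_{\rm loc}$ and $\mathbb G_n\to0$ in $L^r_{\rm loc}$. Let $\nu_x$ be the Young measure of $\rho_n$, and let $\rho$ be the weak limit of $\rho_n$. Then
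\[
(2\mu+\lambda)\big(\overline{T_N\dv\bu}-\overline{T_N}\dv\bu\big)=Q_N:=\frac12\iint\big(p(y)-p(y')\big)\big(T_N(y)-T_N(y')\big)d\nu_x(y)\,d\nu_x(y').
\]
As $N\to\infty$, $Q_N$ increases to a function $Q\geq\frac12\int|y-\rho|^{\gamma+1}d\nu_x(y)$.
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty$ and set
\[
\theta_n=\eta\big(T_N(\rho_n)-\overline{T_N}\big),\qquad\bw_n=\na\Delta^{-1}\theta_n .
\]
Locally, $\bw_n$ is bounded in $W^{1,s}$ for every $s<\infty$ and tends to zero uniformly. We test the momentum equation with $\eta\bw_n$. The term with $\mathbb G_n$ and the terms with $\na\eta$ tend to zero.

The field $\bj_n$ is locally bounded in $L^{3/2}$. So $\bj_n\cdot\na w_{n,i}=\dv(\bj_nw_{n,i})$ is locally bounded in $L^{4/3}$ and tends to zero in distributions. Since $\bu_n\to\bu$ in $L^4_{\rm loc}$, the convective term tends to zero as well.

As $\na\bw_n$ is symmetric, two integrations by parts give
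\[
\int\eta\,\bS\bu_n:\na\bw_n=(2\mu+\lambda)\int\eta\,\theta_n\dv\bu_n+o(1).
\]
Thus $\int\eta\,\theta_n\big(p(\rho_n)-(2\mu+\lambda)\dv\bu_n\big)\to0$. This is the identity, because $Q_N=\overline{pT_N}-\overline p\,\overline{T_N}$. The last assertion follows from monotone convergence, the inequality $|y^\gamma-y'^\gamma|\geq|y-y'|^\gamma$, and Jensen's inequality.
\end{proof}

We also use the theorem of DiPerna and Lions \cite{DiL}. It is applied after extending $\rho$ by zero and $\bu$ in $H^1_{\rm loc}(\R^d)$.

\begin{lemma}\label{renorm}
Let $0\leq\rho\in L^2_{\rm loc}(\overline\mD)$ and $\bu\in H^1_{\rm loc}(\overline\mD)$, with $\bu\cdot\bn=0$ on $\p\mD$, satisfy the first identity of Definition \ref{weak}. Let $\beta\in C^1[0,\infty)$, with $\beta'$ and $y\beta'(y)-\beta(y)$ bounded. Then, for each Lipschitz function $\chi(z)$ with compact support,
\[
\int_\mD\chi\big(\rho\beta'(\rho)-\beta(\rho)\big)\dv\bu\,dx=\int_\mD\chi'\beta(\rho)u_z\,dx .
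\]
\end{lemma}

\section{Approximate solutions}\label{SEC3}

Fix $\sigma_0\in[0,\rho_0)$ and $\bar m>0$. Let $L>Z+2$ and $\ve=1/L$. The unknowns are the enthalpy $H$ and the velocity $\bu$ in $\mD_L$, together with a receiver density $\sigma\in[\sigma_0,\rho_0]$.

Let $R(H)=h^{-1}(\max\{H,0\})$ and $P(H)=p(R(H))$. Then $P$ is convex and $P'=R$. We set
\[
\rho=R(H),\qquad\bj=\rho\bu-\ve\na H,\qquad\bT=\bS\bu+\ve|\na\bu|^{q-2}\na\bu .
\]

Let $\mY$ be the space of $\psi\in H^1(\mD_L)$ which equal constants $\psi_\pm$ on the ends $\{z=\pm L\}$. Let $\mW$ be the space of $\bp\in W^{1,q}(\mD_L)$ with $\bp\cdot\bn=0$ on the wall and $\bp=\varphi_\pm\be$ on the ends, where $\varphi_\pm$ are constants. The embedding $\mW\subset C(\overline{\mD_L})$ is compact. The maps $H\mapsto R(H)\in L^2$ and $H\mapsto P(H)\in L^r$ send weakly convergent sequences of $\mY$ to strongly convergent ones. Indeed, for $d=3$ they only require convergence of $H$ in $L^3$.

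\subsection{The end conditions}

Write $s=u_-$ and $V=u_+$ for the end values of the velocity. We look for $\bu$ in the closed convex set
\[
\mK=\{\bu\in\mW:\ 0\leq s\leq s_*,\ V\geq0\},\qquad s_*^2=\frac{2(\gamma-1)}{\gamma+1}B .
\]
With $H_s=B-s^2/2$, the uniform flow $(R(H_s),s\be)$ has Bernoulli constant $B$. It is subsonic for $s<s_*$ and sonic for $s=s_*$. At the inlet we use its fluxes, with a small correction:
\[
m_-=a_-R(H_s)s+\ve\xi,\qquad J_-=a_-\big(R(H_s)s^2+P(H_s)\big),\qquad\xi:=B-H_-+\frac{s^2}2 .
\]
At the exit, let $\varrho=R(H_+)$ and $k=\varrho V$, and put
\[
m_+=a_+k,\qquad J_+=a_+G,\qquad
G=\begin{cases}F_\sigma(k),&V<c(\varrho),\\ \max\{F_\sigma(k),\ \varrho V^2+p(\varrho)\},&V\geq c(\varrho).\end{cases}
\]
The two expressions agree when $V=c(\varrho)$. So $m_\pm$ and $J_\pm$ are continuous functions of the end values and of $\sigma$. The energy fluxes at the ends are
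\[
\mE_\pm=m_\pm\Big(H_\pm-\frac{u_\pm^2}2\Big)+u_\pm\big(J_\pm-a_\pm P(H_\pm)\big).
\]

\begin{lemma}\label{ports}
For $H\in\mY$ and $\bu\in\mK$,
\[
\mE_-\leq m_-B-\ve\xi^2,\qquad\mE_+\geq\tfrac12a_+VG\geq0 .
\]
If $G>F_\sigma(k)$, then $k>0$, $\varrho\leq\rho_*(k)$, $G=f_k(\varrho)\leq2kV$ and $\mE_+=m_+b_k(\varrho)$.
\end{lemma}

\begin{proof}
Substitution gives
\[
\mE_-=m_-B-\ve\xi^2-a_-s\big[P(H_-)-P(H_s)-P'(H_s)(H_--H_s)\big],
\]
and the bracket is nonnegative by convexity.

At the exit, $\varrho H_+-P(H_+)=p(\varrho)/(\gamma-1)$. Therefore
\[
\mE_+=a_+V\Big[\frac{p(\varrho)}{\gamma-1}+G-\frac{kV}2\Big].
\]
We claim that $G\geq kV$. This is clear if $V\geq c(\varrho)$ or $k=0$. Otherwise $\varrho>\rho_*(k)$, and $G\geq f_k(\rho_*(k))\geq k^2/\rho_*(k)\geq kV$. The bound for $\mE_+$ follows. The remaining assertions follow from the definition of $G$ and \eqref{super}.
\end{proof}

For $\psi\in\mY$ and $\bp\in\mW$, define
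\begin{align*}
\mM(\psi)&=-\int_{\mD_L}\bj\cdot\na\psi\,dx+m_+\psi_+-m_-\psi_-,\\
\mN(\bp)&=\int_{\mD_L}\big(\bT-P(H)\mathbb I-\bu\otimes\bj\big):\na\bp\,dx+\int_{\p\mD}\alpha\bu\cdot\bp\,dS+J_+\varphi_+-J_-\varphi_- .
\end{align*}
For a Lipschitz function $\chi(z)$, let
\[
\mI_\ve(\chi)=\int_{\mD_L}\chi\big(\bT:\na\bu+\ve|\na H|^2\big)dx+\int_{\p\mD}\chi\alpha|\bu|^2dS,\qquad
\mathfrak e=j_z\Big(H+\frac{|\bu|^2}2\Big)-\sum_iu_i\bT_{iz} .
\]
Then all $H\in\mY$ and $\bu\in\mK$ satisfy
\begin{equation}\label{identity}
\mM\Big(\chi\big(H-\tfrac12|\bu|^2\big)\Big)+\mN(\chi\bu)=\mI_\ve(\chi)-\int_{\mD_L}\chi'\mathfrak e\,dx+\chi(L)\mE_+-\chi(-L)\mE_- .
\end{equation}
To check this, expand both terms on the left. The integrals $\pm\frac12\int\chi\,\bj\cdot\na|\bu|^2$ cancel. Since $\rho\na H=\na P(H)$, the term $-\int\chi\rho\bu\cdot\na H$ combines with the pressure term into $-\int\dv(\chi P(H)\bu)$. This integral supplies the terms with $P(H_\pm)$ in $\mE_\pm$.

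\subsection{Construction by the Galerkin method}

We use the following consequence of Brouwer's theorem \cite[Theorem I.3.1]{KS}. If $K\subset\R^n$ is nonempty, compact and convex, and $A:K\to\R^n$ is continuous, then some $x\in K$ satisfies $A(x)\cdot(y-x)\geq0$ for all $y\in K$.

\begin{proposition}\label{approx}
There exist $H\in\mY$, $\bu\in\mK$ and $\sigma\in[\sigma_0,\rho_0]$ such that
\begin{equation}\label{VI}
\mM(\psi)=0,\qquad\mN(\bp-\bu)\geq0,\qquad(\bar m-m_-)(\sigma'-\sigma)\geq0
\end{equation}
for all $\psi\in\mY$, $\bp\in\mK$ and $\sigma'\in[\sigma_0,\rho_0]$.
\end{proposition}

\begin{proof}
\emph{Coercivity.} Put $\mathcal A[\psi,\bp]=\mM(\psi-\frac12\bu\cdot\bp)+\mN(\bp)$, and note that $\bu\cdot\bp\in\mY$. By \eqref{identity} and Lemma \ref{ports},
\[
\mathcal A[H,\bu]\geq\mI_\ve(1)+\ve\xi^2-B(a_-\rho_0s_*+\ve\xi).
\]
By \eqref{K3} and Poincar\'e's inequality, the right side tends to $\infty$ as $\|(H,\bu)\|_{\mY\times\mW}\to\infty$. So there is $\Lambda_0$ such that $\mathcal A[H,\bu]>0$ whenever this norm is at least $\Lambda_0$, for every $\sigma$.

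\emph{Finite-dimensional solutions.} Take increasing finite-dimensional subspaces $\mY_n\subset\mY$ and $\mW_n\subset\mW$ with dense unions. We let $\mW_n$ be spanned by two fixed fields with end values $(1,0)$ and $(0,1)$, and by fields with zero end values. Then the union of the sets $\mK_n=\mK\cap\mW_n$ is dense in $\mK$.

We apply the result quoted above to the map $(H,\bu,\sigma)\mapsto(\mathcal A,\bar m-m_-)$. Here $(H,\bu)$ lies in the part of $\mY_n\times\mK_n$ of norm at most $\Lambda_0$, and $\sigma\in[\sigma_0,\rho_0]$. We obtain $(H_n,\bu_n,\sigma_n)$. Comparing with $(0,0,\sigma_n)$ gives $\mathcal A_n[H_n,\bu_n]\leq0$, where the index refers to this solution. So the norm constraint is inactive. Hence the third condition of \eqref{VI} holds, and
\begin{equation}\label{Gal}
\mM_n(\psi)=0\quad(\psi\in\mY_n),\qquad\mathcal A_n[0,\bp-\bu_n]\geq0\quad(\bp\in\mK_n).
\end{equation}

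\emph{Passage to the limit.} Along a subsequence, $(H_n,\bu_n)\rightharpoonup(H,\bu)$ and $\sigma_n\to\sigma$. The end values converge, $\rho_n\bu_n$ converges in $L^2$, and $P(H_n)$ converges in $L^r$. Choose $\tilde H_n\in\mY_n$ and $\tilde\bu_n\in\mK_n$ converging strongly to $H$ and $\bu$.

The choice $\psi=H_n-\tilde H_n$ in \eqref{Gal} gives $H_n\to H$ in $H^1$. Thus $\bj_n\to\bj$ in $L^2$.

Now take $\bp=\tilde\bu_n$. The field $\tilde\bu_n-\bu_n$ tends to zero uniformly and weakly in $W^{1,q}$. So every term except the one with $\bT_n$ tends to zero, and $\limsup\int\bT_n:\na(\bu_n-\bu)\leq0$. The $q$-Laplacian is uniformly monotone, so $\bu_n\to\bu$ in $W^{1,q}$.

We may now pass to the limit in \eqref{Gal}. This gives $\mM=0$, whence $\mathcal A[0,\cdot]=\mN$, and \eqref{VI} follows.
\end{proof}

In the symmetric case of (A2), the functionals $\mM$ and $\mN$ vanish on antisymmetric test functions. So the test functions in \eqref{VI} need not be symmetric.

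\subsection{The fluxes of mass, momentum and energy}

Let $(H,\bu,\sigma)$ be given by Proposition \ref{approx}. The choice $\psi=1$ gives
\[
m:=m_-=m_+\geq0 .
\]

Next take $\psi=\max\{-H,0\}$. Since $\rho=0$ where $H<0$, and $m_+\psi_+=0$, we get $\ve\|\na\psi\|_{L^2}^2+m\psi_-=0$. So either $H\geq0$, or $H$ is a negative constant. In the second case $m_+=0<\ve\xi\leq m_-$, which is impossible. Therefore $H=h(\rho)$ and $P(H)=p(\rho)$.

The functional $\mN$ vanishes on fields with zero end values. Hence there are numbers $\widehat J_\pm$ with
\[
\mN(\bp)=(J_+-\widehat J_+)\varphi_+-(J_--\widehat J_-)\varphi_- .
\]
The inequality in \eqref{VI} means that
\begin{equation}\label{compl}
\widehat J_+\leq J_+,\ \text{ with equality if }V>0;\qquad
\widehat J_-\geq J_-\ \text{ if }s<s_*;\qquad\widehat J_-\leq J_-\ \text{ if }s>0 .
\end{equation}

Let $\mC_t\subset\mD_L$. Let $\chi_t(z)$ equal $1$ for $z\leq t$, equal $0$ for $z\geq t+1$, and be linear in between. We test with $\psi=\chi_t$, and with $\bp=\chi_t\be$ upstream or $\bp=(1-\chi_t)\be$ downstream. This gives
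\begin{equation}\label{fluxes}
\int_{\mC_t}j_z\,dx=m,\qquad\int_{\mC_t}\big(p(\rho)+u_zj_z-\bT_{zz}\big)dx=\widehat J_\pm\quad(\pm t>0).
\end{equation}

By \eqref{compl}, $\mN(\chi\bu)=\chi(-L)(\widehat J_--J_-)s$. This is nonpositive if $\chi\geq0$, and zero if $\chi(-L)=0$. We use \eqref{identity} with $\chi=1$, $\chi_t$ and $1-\chi_t$, together with Lemma \ref{ports}, and obtain
\begin{gather}
\mI_\ve(1)+\mE_++\ve\xi^2\leq mB,\label{energy}\\
\mE_+\leq\int_{\mC_t}\mathfrak e\,dx\leq mB-\mI_\ve(\chi_t).\label{local}
\end{gather}

\section{Existence}\label{SEC4}

This section proves the following statement.

\begin{proposition}\label{main}
Let $\sigma_0\in[0,\rho_0)$ and $\bar m>0$. There exist $\rho_1\in[\sigma_0,\rho_0)$ and a nozzle flow with pressures $(p_0,p(\rho_1))$ such that
\[
\text{either}\quad m=\bar m,\qquad\text{or}\quad m<\bar m\ \text{ and }\ \rho_1=\sigma_0 .
\]
It satisfies \eqref{mbound} with $C_0$ independent of $\sigma_0$ and $\bar m$.
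\end{proposition}

Theorem \ref{Ext} follows by taking $p(\sigma_0)=p_1$ and $\bar m>a_-\rho_0\sqrt{2B}$. Below, $C$ is independent of $L$, $t$, $\sigma_0$ and $\bar m$. The constant $C'$ may also depend on $\sigma_0$ and $\bar m$.

\subsection{Uniform estimates}

We have $m\leq a_-\rho_0s_*+\ve\xi$, and $\ve\xi^2\leq mB$ by \eqref{energy}. Hence $m\leq C$, and
\begin{equation}\label{basic}
\|\bD\bu\|_{L^2(\mD_L)}+\|\bu\|_{H^1(\mD_{Z+1})}\leq Cm^{1/2},\qquad
|\ve\xi|+\|\ve\na H\|_{L^2}+\big\|\ve|\na\bu|^{q-1}\big\|_{L^r}\leq C\ve^{1/q}.
\end{equation}
More precisely, $\|\ve\na H\|_{L^2}\leq C\ve^{1/2}$.

If $G>F_\sigma(k)$, then Lemma \ref{ports} and \eqref{energy} give $G\leq2kV$ and $VG\leq2kB$, so $G\leq2k\sqrt B$. With \eqref{Fbound} and \eqref{compl}, we find in all cases
\begin{equation}\label{Jplus}
\widehat J_+/a_+\leq G\leq p(\sigma)+Cm\leq C .
\end{equation}

\begin{lemma}\label{middle}
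We have $\|p(\rho)\|_{L^r(\mD_{Z+1})}+|\widehat J_-|+|\widehat J_+|\leq C$, and
\begin{equation}\label{drop}
p_0-p(\sigma)\leq C\big(m^{1/2}+\ve^{1/q}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $O=\mD_{Z+1}$ and $p=p(\rho)$. In $O$ we have $\na p=\dv(\bT-\bu\otimes\bj)$. By \eqref{Bog}, \eqref{prod} and \eqref{basic},
\begin{equation}\label{osc}
\|p-p_O\|_{L^r(O)}\leq C\big(\|\bT\|_{L^r(O)}+\|\bu\otimes\bj\|_{L^r(O)}\big)\leq C\big(m^{1/2}+\ve^{1/q}+m\|p\|_{L^r(O)}^{1/\gamma}\big).
\end{equation}
The thrust identity \eqref{fluxes} on $\mC_Z$, together with $\rho u_z^2\geq0$ and \eqref{Jplus}, gives $\int_{\mC_Z}p\leq C$. Therefore $\|p\|_{L^r(O)}\leq C+C\|p\|_{L^r(O)}^{1/\gamma}$. Since $\gamma>1$, this bounds $\|p\|_{L^r(O)}$.

Now \eqref{fluxes} on $\mC_Z$ and $\mC_{-Z-1}$, combined with \eqref{osc}, yields
\[
\big|\widehat J_\pm/a_\pm-p_O\big|\leq C\big(m^{1/2}+\ve^{1/q}\big).
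\]
This bounds $\widehat J_\pm$.

The definition of $m_-$ gives $s\leq C(m+\ve^{1/q})$. If $s=s_*$, then \eqref{drop} follows at once. If $s<s_*$, then \eqref{compl} gives
\[
\widehat J_-/a_-\geq P(H_s)\geq p_0-\rho_0s^2/2 .
\]
Comparison with \eqref{Jplus} proves \eqref{drop}.
\end{proof}

By \eqref{VI}, either $m\geq\bar m$ or $\sigma=\sigma_0$. So \eqref{drop} shows that
\begin{equation}\label{mlow}
m\geq1/C'\quad\text{for all large }L .
\end{equation}

\begin{lemma}\label{cells}
For all large $L$ and every cell $\mC_t\subset\mD_L$,
\[
\|\bu\|_{H^1(\mC_t)}+\|p(\rho)\|_{L^r(\mC_t)}\leq C' .
\]
\end{lemma}

\begin{proof}
Write $\bu=U(t)\be+\bv$ on $\mC_t$. By \eqref{K2}, $\|\bv\|_{H^1(\mC_t)}\leq C$. The derivative $U'(t)$ is the mean of $(\bD\bu)_{zz}$ over $\mC_t$, so \eqref{basic} gives the rough bound $|U(t)|\leq C\sqrt L$. Because $\ve=1/L$, it follows that $\int_{\mC_t}\ve|\na H||\bu|\leq C$. The thrust identity and Lemma \ref{middle} now give
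\begin{equation}\label{L1}
\int_{\mC_t}\big(p(\rho)+\rho u_z^2\big)dx\leq C .
\end{equation}

By \eqref{fluxes}, \eqref{basic} and \eqref{mlow}, for large $L$,
\[
\frac m2\leq\int_{\mC_t}\rho u_z\leq\Big(\int_{\mC_t}\rho\Big)^{1/2}\Big(\int_{\mC_t}\rho u_z^2\Big)^{1/2}.
\]
Hence $\int_{\mC_t}\rho\geq1/C'$. On the other hand,
\[
U(t)^2\int_{\mC_t}\rho\leq2\int_{\mC_t}\rho u_z^2+C\|\rho\|_{L^\gamma(\mC_t)}\|\bv\|^2_{H^1(\mC_t)}\leq C .
\]
Thus $|U(t)|\leq C'$, which bounds $\bu$. Finally, \eqref{Bog}, \eqref{prod} and \eqref{L1} give $\|p\|_{L^r(\mC_t)}\leq C'+C'\|p\|_{L^r(\mC_t)}^{1/\gamma}$. This bounds $p$.
\end{proof}

\subsection{Compactness of the density}

Take $L_n\to\infty$, and attach the index $n$ to the approximate solutions. From now on, $\rho$, $\bu$, $m$, $s$, $\sigma$ and $k=m/a_+$ denote limits. Along a subsequence, $\bu_n\rightharpoonup\bu$ in $H^1_{\rm loc}(\overline\mD)$ and $\rho_n\rightharpoonup\rho$ in $L^{\gamma r}_{\rm loc}(\overline\mD)$, with Young measure $\nu_x$. We may also assume
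\[
m_n\to m>0,\qquad s_n\to s,\qquad\sigma_n\to\sigma,\qquad\widehat J_{\pm,n}\to\mathcal J_\pm .
\]
The limit satisfies the first identity of Definition \ref{weak}. By \eqref{basic}, Lemma \ref{EVF} applies in $\mD$.

Let
\[
\ell_N=\log T_N,\qquad\Lambda_N(y)=\int_1^y\ell_N(y')\,dy' .
\]
Then $y\ell_N(y)-\Lambda_N(y)=T_N(y)-1$. As $N\to\infty$, $\Lambda_N$ increases to $\Lambda(y)=y\log y-y+1$.

The function $\ell_N(\rho_n)$ is a nondecreasing Lipschitz function of $H_n$, and $\rho_n\na\ell_N(\rho_n)=\na T_N(\rho_n)$. Let $\chi(z)\geq0$ be Lipschitz with compact support. We take $\psi=\chi\ell_N(\rho_n)$ in \eqref{VI}, integrate by parts, and discard the nonnegative term $\ve_n\int\chi\na H_n\cdot\na\ell_N(\rho_n)$. The result is
\[
\int\chi\big(T_N(\rho_n)-1\big)\dv\bu_n\leq\int\chi'\big(\Lambda_N(\rho_n)u_{n,z}-\ve_n\ell_N(\rho_n)\p_zH_n\big).
\]
We let $n\to\infty$, use Lemma \ref{EVF}, and subtract the identity of Lemma \ref{renorm} with $\beta=\Lambda_N$:
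\[
\frac1{2\mu+\lambda}\int\chi Q_N\leq\int\chi'\big(\overline{\Lambda_N}-\Lambda_N(\rho)\big)u_z-\int\chi\big(\overline{T_N}-T_N(\rho)\big)\dv\bu .
\]
The function $\overline{T_N}-T_N(\rho)$ tends to zero almost everywhere as $N\to\infty$, and it is bounded by $1+\rho\in L^2_{\rm loc}$. So the last integral tends to zero.

Take $\chi=\chi_T(|z|)$ and put $\Omega_T=\mC_T\cup\mC_{-T-1}$. With Lemma \ref{cells} we arrive at
\begin{equation}\label{SV}
\int_{\mD_T}Q\,dx\leq C'\,\|\overline\Lambda-\Lambda(\rho)\|_{L^{3/2}(\Omega_T)} .
\end{equation}
For each $\eta>0$ there is $C_\eta$ such that
\[
|\Lambda(y)-\Lambda(y')|\leq\eta\big(1+y^{4/3}+y'^{4/3}\big)+C_\eta|y-y'|\qquad(y,y'\geq0).
\]
The integrals $\int_{\Omega_T}\int y^2d\nu_x\,dx$ are bounded uniformly in $T$, by Lemma \ref{cells}. So the right side of \eqref{SV} is bounded, and $Q\in L^1(\mD)$. The same inequality and the lower bound for $Q$ in Lemma \ref{EVF} give
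\[
\|\overline\Lambda-\Lambda(\rho)\|_{L^{3/2}(\Omega_T)}\leq C'\eta+CC_\eta\Big(\int_{\Omega_T}Q\,dx\Big)^{1/(\gamma+1)} .
\]
Letting $T\to\infty$ and then $\eta\to0$ in \eqref{SV}, we obtain $Q=0$.

Thus $\nu_x$ is a Dirac mass, and $\rho_n\to\rho$ in $L^\gamma_{\rm loc}(\overline\mD)$. The sequences $p(\rho_n)$ and $\bu_n\otimes\bj_n$ are locally bounded in $L^r$ and converge locally in measure. So we may pass to the limit in the momentum equation and in \eqref{fluxes}. The pair $(\rho,\bu)$ is a weak solution with mass flux $m$ and thrusts $\mathcal J_\pm$. It inherits the bounds of Lemmas \ref{middle} and \ref{cells}, and $\bD\bu\in L^2(\mD)$.

\subsection{Asymptotic behavior in the outlets}

We treat the downstream outlet, the other being identical. Let $t_i\to\infty$, and consider the translates $(\rho,\bu)(x_h,z+t_i)$ on $\Sigma_+\times(0,1)$. By \eqref{K2} and $\bD\bu\in L^2(\mD)$, a subsequence of the velocities converges strongly in $H^1$ to a constant field $U\be$. Their divergences tend to zero in $L^2$, so Lemma \ref{EVF} gives $Q=0$ for this sequence. Hence a subsequence of the densities converges in $L^\gamma$ to some $\rho_\infty$.

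The limit equations are
\[
U\p_z\rho_\infty=0,\qquad U^2\p_z\rho_\infty\,\be+\na p(\rho_\infty)=0 .
\]
So $\rho_\infty$ is constant. The fluxes give $\rho_\infty U=k$ and $a_+f_k(\rho_\infty)=\mathcal J_+$, and these equations have at most two solutions.

The function $U(t)$ is bounded and continuous, so its set of limit points as $t\to\infty$ is connected. It is therefore a single point. This proves Definition \ref{nozzle}(i), with
\begin{equation}\label{far}
a_\pm\rho_\pm U_\pm=m,\qquad a_\pm\big(\rho_\pm U_\pm^2+p(\rho_\pm)\big)=\mathcal J_\pm .
\end{equation}

\subsection{End of proof}

\emph{The energy flux.} Fix a cell $\mC_t$. The sequence $\sqrt{\ve_n}H_n$ is bounded in $H^1(\mC_t)$ and tends to zero in $L^1$, hence also in $L^2$. So $\ve_nH_n\p_zH_n\to0$ in $L^1(\mC_t)$. The other terms of $\mathfrak e_n$ that contain $\ve_n$ tend to zero by \eqref{basic}.

Write $\bu_n=U_n(t)\be+\bv_n$. What remains of $\mathfrak e_n$ differs from $U_n\rho_n\big(h(\rho_n)+U_n^2/2\big)$ by at most
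\[
C'\big(p(\rho_n)|\bv_n|+\rho_n|\bv_n|+\rho_n|\bv_n|^3+|\bD\bu_n||\bu_n|\big).
\]
By Lemma \ref{cells}, \eqref{K2} and the embeddings of $H^1$ in $L^q$ and $L^6$, the integral of this expression is at most $C'\|\bD\bu_n\|_{L^2(\mC_t)}$. Put
\[
E(t)=U(t)\int_{\mC_t}\rho\Big(h(\rho)+\frac{U(t)^2}2\Big)dx,\qquad\delta(t)=\liminf_{n\to\infty}\|\bD\bu_n\|_{L^2(\mC_t)} .
\]
Along a subsequence that realizes $\delta(t)$, we have shown that
\[
\limsup\Big|\int_{\mC_t}\mathfrak e_n\,dx-E(t)\Big|\leq C'\delta(t).
\]
By Fatou's lemma, the sum of $\delta(t)^2$ over integer $t$ is finite. Moreover $E(t)\to mB_\pm$ as $t\to\pm\infty$. We let first $n\to\infty$ and then $t\to\pm\infty$ through integers in \eqref{local}. By weak lower semicontinuity,
\begin{equation}\label{three}
B_-\leq B,\qquad\mI(\bu)\leq m(B-B_+),\qquad\liminf_{n\to\infty}\mE_{+,n}\leq mB_+ .
\end{equation}

\emph{The upstream state.} Let $k_-=m/a_-$. Since $\ve_n\xi_n\to0$, we have $k_-=R(H_s)s$. In particular $s>0$ and $b_{k_-}(R(H_s))=B$.

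If $s=s_*$, then $B$ is the minimum of $b_{k_-}$, and $B_-\leq B$ forces $\rho_-=R(H_s)$.

If $s<s_*$, then \eqref{compl} gives $\widehat J_{-,n}=J_{-,n}$ for large $n$. So \eqref{far} gives $f_{k_-}(\rho_-)=f_{k_-}(R(H_s))$. Here $R(H_s)$ is the subsonic root. By \eqref{shock}, the supersonic root has Bernoulli constant larger than $B$, so \eqref{three} excludes it. Again $\rho_-=R(H_s)$.

This proves Definition \ref{nozzle}(iii). Condition (ii) now follows from \eqref{three}.

\emph{The downstream state.} As $m_n>0$, we have $V_n>0$ and $\widehat J_{+,n}=a_+G_n$. Hence
\[
f_k(\rho_+)=\lim G_n\geq F_\sigma(k),
\]
and $\rho_+^\flat\geq\sigma$ by \eqref{Fprop}. If equality holds and $M_+<1$, then $\rho_+=\sigma$, again by \eqref{Fprop}.

Suppose that the inequality is strict. Then $\rho_+^\sharp<\rho_+^\flat$, and $G_n>F_{\sigma_n}(k_n)$ for large $n$. By Lemma \ref{ports}, $\varrho_n$ is the supersonic root of $f_{k_n}=G_n$. So $\varrho_n\to\rho_+^\sharp$ and $\mE_{+,n}\to mb_k(\rho_+^\sharp)$. Now \eqref{three} and \eqref{shock} force $\rho_+=\rho_+^\sharp$, that is, $M_+>1$.

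Thus Definition \ref{nozzle}(iv) holds with $\rho_1=\sigma$, and $(\rho,\bu)$ is a nozzle flow.

\emph{The mass flux.} Lemma \ref{general} gives $\sigma<\rho_0$. If $m>\bar m$, then \eqref{VI} would give $\sigma_n=\rho_0$ for large $n$, which is impossible. If $m<\bar m$, then \eqref{VI} gives $\sigma=\sigma_0$.

The lower bound in \eqref{mbound} is the limit of \eqref{drop}. For the upper bound, Lemma \ref{middle}, \eqref{K3} and \eqref{Ibound} give
\[
m^2\leq\|\rho\|^2_{L^2(\mC_Z)}\|\bu\|^2_{L^2(\mC_Z)}\leq C\,\mI(\bu)\leq Cm(p_0-p_1).
\]
This completes the proof of Proposition \ref{main} and of Theorem \ref{Ext}. \qed

\section{Flow regimes and prescribed flux}\label{SEC5}

\subsection{Subsonic and choked flows}

\begin{proof}[Proof of Theorem \ref{Reg}]
(i). By \eqref{mbound}, $m$ is small when $p_1$ is close to $p_0$. A sonic inlet has the fixed flux $a_-R(H_{s_*})s_*$, so $M_-<1$. The last assertion of Lemma \ref{general} gives $M_+<1$.

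(ii). If $p_1\leq p_0/2$, then $m\geq m_0:=p_0^2/(4C_0)$. If also $M_+<1$, then $\rho_1=\rho_+>\rho_*(m_0/a_+)$. This is impossible for small $p_1$.

(iii). If $M_-=1$ and $a_+\leq a_-$, then $B=\min b_{m/a_-}\leq\min b_{m/a_+}\leq B_+$. This contradicts Lemma \ref{general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Flux}(i)]
Apply Proposition \ref{main} with $\sigma_0=0$ and $\bar m<p_0^2/C_0$. By \eqref{mbound}, the second alternative cannot occur, so $m=\bar m$. Also $p_0-p_1\leq(C_0\bar m)^{1/2}$. For small $\bar m$, Theorem \ref{Reg}(i) gives $M_\pm<1$.
\end{proof}

\subsection{Arbitrary flux in the plane}

\begin{lemma}\label{large}
Let $d=2$ and $\bar m>0$. If $p_0$ is large enough, then every nozzle flow with $p_1\geq p_0-1$ and $m\leq\bar m$ satisfies $M_\pm<1$ and $p_1>p_0-1$.
\end{lemma}

Theorem \ref{Flux}(ii) follows from this lemma and Proposition \ref{main} with $p(\sigma_0)=p_0-1$.

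\begin{proof}
Constants in this proof do not depend on $p_0$. Since $M_-\leq1$, we have $\rho_-\geq R(H_{s_*})=\rho_0/C$. Hence $U_-\leq C/\rho_0$, and $M_-<1$ for large $p_0$. Since $\sqrt B=o(p_0)$, Lemma \ref{general} gives $M_+<1$. So $p(\rho_+)=p_1$ and $U_+\leq C/\rho_0$.

Suppose that $p_1=p_0-1$ for a sequence of such flows with $p_0\to\infty$.

\emph{Step 1: an Euler limit.} We have $0\leq p_0-p(\rho_-)\leq\rho_0U_-^2/2$. So the thrusts satisfy
\begin{equation}\label{thrusts}
\mathcal J_-=a_-p_0+o(1),\qquad\mathcal J_+=a_+(p_0-1)+o(1).
\end{equation}
Put $\bw=\sqrt{\rho_0}\,\bu$ and $\pi=p(\rho)-p_0$. By \eqref{Ibound}, $\mI(\bw)\leq C$. By \eqref{K3}, $\bw$ is bounded in $H^1(\mD_T)$ for every $T\geq Z+1$.

The upstream thrust, \eqref{Bog} and \eqref{prod} give
\[
\|\pi\|_{L^r(\mD_T)}\leq C_T\big(1+\|\rho/\rho_0\|_{L^2(\mD_T)}\big)\leq C_T\big(1+\|\pi/p_0\|^{1/\gamma}_{L^r(\mD_T)}\big).
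\]
So $\pi$ is locally bounded in $L^r$. Since $|\rho/\rho_0-1|^\gamma\leq|\pi|/p_0$, we get $\rho/\rho_0\to1$ in $L^2_{\rm loc}(\overline\mD)$. The viscous stress $\rho_0^{-1/2}\bS\bw$ and the rescaled flux $\rho_0^{-1/2}m$ tend to zero.

A weak limit, still denoted by $(\bw,\pi)$, therefore satisfies
\[
\dv\bw=0,\qquad\bw\cdot\na\bw+\na\pi=0,\qquad\bw\cdot\bn=0,\qquad\int_{\mC_t}w_z\,dx=0 .
\]
As $\bD\bw\in L^2(\mD)$, \eqref{K2} gives $\bw\in H^1(\mD)$. By \eqref{thrusts}, the mean of $\pi+w_z^2$ over $\mC_t$ is $0$ upstream and $-1$ downstream.

Let $\Psi=\pi+|\bw|^2/2$ and $\omega=\p_1w_2-\p_2w_1$. Then $\na\Psi=\omega(w_2,-w_1)\in L^1(\mD)$. By the Poincar\'e and trace inequalities, the trace of $\Psi$ on $\Gamma_t$ tends in $L^1$ to $0$ as $t\to-\infty$, and to $-1$ as $t\to\infty$.

\emph{Step 2: Bernoulli's law on the wall.} As $\mD$ is connected and planar, some component $\Gamma$ of $\p\mD$ runs from one outlet to the other. Let $\zeta$ be the distance to $\Gamma$. For small $\tau>0$, consider the flux carrier
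\[
\boldsymbol a_\tau=\na^\perp\min\{\zeta/\tau,1\}.
\]
It is bounded, solenoidal and tangent to $\p\mD$. Moreover $|\boldsymbol a_\tau\cdot\na\Psi|=\tau^{-1}|\omega||\bw\cdot\na\zeta|$ in the layer $\{\zeta<\tau\}$. Since $\bw\cdot\na\zeta$ vanishes on $\Gamma$, Poincar\'e's inequality in this layer gives, for $\eta\in C_c^\infty(\R^2)$,
\[
\Big|\int_\mD\Psi\,\boldsymbol a_\tau\cdot\na\eta\,dx\Big|=\Big|\int_\mD\eta\,\boldsymbol a_\tau\cdot\na\Psi\,dx\Big|\leq C_\eta\|\bw\|^2_{H^1(\mD\cap\{\zeta<\tau\})}\to0\quad\text{as}\quad\tau\to0 .
\]
The first integral converges to the integral over $\Gamma$ of $\Psi$ times the tangential derivative of $\eta$. Hence the trace of $\Psi$ on $\Gamma$ is constant. This contradicts Step 1.
\end{proof}

\subsection{Outlets with uniform friction}

\begin{proof}[Proof of Proposition \ref{friction}]
A classical solution satisfies
\[
\dv\Big(\rho\bu\big(h(\rho)+\tfrac12|\bu|^2\big)-(\bS\bu)\bu\Big)=-\bS\bu:\na\bu .
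\]
We integrate between two sections of the outlet and use \eqref{BC}. The fluxes through the sections are bounded. Therefore
\[
\int|\bD\bu|^2dx+\alpha_0\int|\bu|^2dS<\infty ,
\]
where the integrals extend over the whole outlet and its wall. By \eqref{K1}, $\|\bu\|_{H^1(\mC_t)}\to0$ along the outlet. Hence $|m|\leq\|\rho\|_{L^\infty(\mC_t)}\|\bu\|_{L^1(\mC_t)}\to0$.
\end{proof}

\section*{Data availability statement}
No data were produced or used in this work.

\begin{thebibliography}{99}
\small
\bibitem{Amick} C. J. Amick, Steady solutions of the Navier-Stokes equations in unbounded channels and pipes, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 473--513.
\bibitem{Amick2} C. J. Amick, Existence of solutions to the nonhomogeneous steady Navier-Stokes equations, Indiana Univ. Math. J. 33 (1984), 817--830.
\bibitem{CF} R. Courant and K. O. Friedrichs, Supersonic Flow and Shock Waves, Interscience, 1948.
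\bibitem{DiL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
\bibitem{DXY} L. Du, Z. Xin and W. Yan, Subsonic flows in a multi-dimensional nozzle, Arch. Ration. Mech. Anal. 201 (2011), 965--1012.
\bibitem{DL} F. Dubois and P. LeFloch, Boundary conditions for nonlinear hyperbolic systems of conservation laws, J. Differential Equations 71 (1988), 93--122.
\bibitem{Feireisl} E. Feireisl, On compactness of solutions to the compressible isentropic Navier-Stokes equations when the density is not square integrable, Comment. Math. Univ. Carolin. 42 (2001), 83--98.
\bibitem{FN} E. Feireisl and A. Novotn\'y, Stationary solutions to the compressible Navier-Stokes system with general boundary conditions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1457--1475.
\bibitem{FV} E. Feireisl and A. Vasseur, New perspectives in fluid dynamics: mathematical analysis of a model proposed by Howard Brenner, in: New Directions in Mathematical Fluid Mechanics, Birkh\"auser, 2010.
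\bibitem{Galdi} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.
\bibitem{GGKRS} G. P. Galdi, F. Gazzola, M. V. Korobkov, X. Ren and G. Sperone, On the uniqueness and structural stability of Couette-Poiseuille flow in a channel for arbitrary values of the flux, arXiv:2602.16460.
\bibitem{KS} D. Kinderlehrer and G. Stampacchia, An Introduction to Variational Inequalities and Their Applications, Academic Press, 1980.
\bibitem{KK} J. R. Kweon and R. B. Kellogg, Compressible Navier-Stokes equations in a bounded domain with inflow boundary condition, SIAM J. Math. Anal. 28 (1997), 94--108.
\bibitem{LS} O. A. Ladyzhenskaya and V. A. Solonnikov, Determination of solutions of boundary value problems for stationary Stokes and Navier-Stokes equations having an unbounded Dirichlet integral, Zap. Nauchn. Sem. LOMI 96 (1980), 117--160.
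\bibitem{LPY} Z. Li, X. Pan and J. Yang, On Leray's problem in an infinite-long pipe with the Navier-slip boundary condition, arXiv:2204.10578.
\bibitem{LPY2} Z. Li, X. Pan and J. Yang, Constrained large solutions to Leray's problem in a distorted strip with the Navier-slip boundary condition, arXiv:2210.12615.
\bibitem{Lions} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models, Oxford University Press, 1998.
\bibitem{Mucha} P. B. Mucha, On Navier-Stokes equations with slip boundary conditions in an infinite pipe, Acta Appl. Math. 76 (2003), 1--15.
\bibitem{MP} P. B. Mucha and T. Piasecki, Compressible perturbation of Poiseuille type flow, J. Math. Pures Appl. 102 (2014), 338--363.
\bibitem{NNP} S. Novo, A. Novotn\'y and M. Pokorn\'y, Steady compressible Navier-Stokes equations in domains with non-compact boundaries, Math. Methods Appl. Sci. 28 (2005), 1445--1479.
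\bibitem{NPP} A. Novotn\'y, M. Padula and P. Penel, A remark on the well-posedness of the problem of a steady flow of a viscous barotropic gas in a pipe, Comm. Partial Differential Equations 21 (1996).
\bibitem{NS} A. Novotn\'y and I. Stra\v{s}kraba, Introduction to the Mathematical Theory of Compressible Flow, Oxford University Press, 2004.
\bibitem{Piasecki} T. Piasecki, On an inhomogeneous slip-inflow boundary value problem for a steady flow of a viscous compressible fluid in a cylindrical domain, J. Differential Equations 248 (2010), 2171--2198.
\bibitem{SWX} K. Sha, Y. Wang and C. Xie, On the Leray problem for steady flows in two-dimensional infinitely long channels with slip boundary conditions, arXiv:2210.16833.
\bibitem{SWX26} K. Sha, Y. Wang and C. Xie, Rigidity of Hagen--Poiseuille flows in a straight pipe, arXiv:2612.01767.
\bibitem{WX} C. Wang and Z. Xin, Smooth transonic flows of Meyer type in de Laval nozzles, Arch. Ration. Mech. Anal. 232 (2019), 1597--1647.
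\bibitem{XX} C. Xie and Z. Xin, Global subsonic and subsonic-sonic flows through infinitely long nozzles, Indiana Univ. Math. J. 56 (2007), 2991--3023.
\end{thebibliography}

\end{document}
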